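\documentclass[10pt,numbers]{elsarticle}
\usepackage{amssymb,amsmath,enumerate}
\usepackage[left=32mm,right=32mm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newdefinition{rmk}{Remark}
\newdefinition{defi}{Definition}
\newproof{prf}{Proof}

\newcommand{\GF}[1]{\mathbb{F}_{2^{#1}}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Ql}{\overline{\mathbb{Q}}_\ell}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\NL}{\mathcal{NL}}
\newcommand{\Hb}{\mathsf{H}}
\newcommand*{\QED}{\hfill\ensuremath{\square}}

\begin{document}

\begin{frontmatter}

\title{On the Optimal Nonlinearity of Butterfly Structures\\ and Other Algebraic S-boxes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The butterfly structures on $n$ bits with Gold exponents have nonlinearity $2^{n-1}-2^{n/2}$. This value is called optimal on the strength of an old conjecture. The upper bound known for general S-boxes is only about $2^{n-1}-2^{(n-1)/2}$.

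\noindent We prove the conjecture asymptotically for all S-boxes with a short algebraic description, with any fixed number $d$ of branches. Let $n=dk$ be even. If $F:\GF{k}^d\to\GF{k}^d$ is computed by $o(k)$ additions, multiplications, inversions and root extractions of bounded degree in $\GF{k}$, then its nonlinearity is at most $2^{n-1}-(1-o(1))2^{n/2}$. The same bound holds whenever almost all of the graph of $F$ lies on one absolutely irreducible variety of dimension $d$ and bounded degree. Thus the butterflies are asymptotically optimal among all such constructions.

\noindent For polynomial maps of bounded degree and large $k$ we prove the conjectured bound exactly, with one possible exception: a counterexample would have to be asymptotically APN and have the Walsh distribution of the inverse function.
\end{abstract}

\begin{keyword}
S-box \sep nonlinearity \sep butterfly structure \sep Walsh spectrum \sep APN \sep monodromy \sep root lattice
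\MSC 94A60 \sep 11T71 \sep 11T23 \sep 14G50
\end{keyword}

\end{frontmatter}

\section{Introduction}

The S-boxes of a block cipher are usually its only nonlinear components, and most of them act on an even number $n$ of bits. Their resistance to differential cryptanalysis is measured by the differential uniformity, and their resistance to linear cryptanalysis by the nonlinearity. To keep the cost of implementation low, a large S-box is often assembled from a few operations in a smaller field $\GF{k}$.

The butterfly structure is a construction of this kind. Perrin, Udovenko and Biryukov \cite{PUB} obtained it by decomposing the APN permutation on six bits \cite{BDMW}. Fu and Feng \cite{FuFeng} proved that the butterflies with Gold exponents and odd branch size have differential uniformity at most 4 and nonlinearity $2^{n-1}-2^{n/2}$. Canteaut, Duval and Perrin \cite{CDP} proved this for a wider family with exponent 3. Canteaut, Perrin and Tian \cite{CPT} later showed that the generalised butterflies are not APN on more than six bits.

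In \cite{FuFeng}, as in much of the literature, the nonlinearity $2^{n-1}-2^{n/2}$ is called optimal. The name rests on the conjecture that
\begin{equation}\label{eq:conj}
\NL(F)\le 2^{n-1}-2^{n/2}
\end{equation}
for every function $F$ from $n$ bits to $n$ bits with $n$ even. It goes back to Sarwate and Pursley \cite{SP} for power permutations; see also Dobbertin \cite{Dob}. The Sidelnikov--Chabaud--Vaudenay bound \cite{CV} gives only $2^{n-1}-2^{(n-1)/2}$, and the factor $\sqrt2$ between the second terms has not been reduced. For quadratic functions, and more generally for plateaued ones, \eqref{eq:conj} follows from Nyberg's bound on vectorial bent functions \cite{Nyb}. It is also known for the inverse function \cite{LW} and for several other classes of power functions \cite{CCD}. These results do not apply to a general Feistel, MISTY or substitution-permutation network. It is therefore natural to ask whether more rounds, more branches or other inner functions could do better than the butterflies. The analogous bound for Boolean functions in odd dimension fails by a full factor $\sqrt2$ \cite{PW,Sch}.

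In this paper we show that no construction with a short algebraic description gains a constant factor. Let $n=dk$ be even, and let $F:\GF{k}^d\to\GF{k}^d$ be computed by $s$ operations of degree at most $\delta$. Field inversions and inverses of permutation polynomials are allowed. We prove that
\[
\NL(F)\le 2^{n-1}-\Bigl(1-C\,\frac{s\log\delta}{k}\Bigr)2^{n/2},
\]
where $C$ depends only on $d$. This is a special case of a bound for all functions whose graph lies mostly on one irreducible variety. We do not assume that $F$ is bijective, homogeneous or of low differential uniformity. For polynomial maps of bounded degree we obtain \eqref{eq:conj} itself for large $k$, unless $F$ is asymptotically APN. We do not prove \eqref{eq:conj} for arbitrary functions, and our results say nothing about small sizes such as $n=8$.

The main point of the proof is that the moments of the normalized Walsh transform are close to integers, and that very few distributions on $[-2,2]$ have integer moments. The first fact rests on Deligne's theorems \cite{Del} and on the moment method of Katz \cite{KatzMMP,KS}, made uniform by Sawin's theory of complexity \cite{Saw}. The second uses the classification of root lattices. The connection between the bound 2 and the $ADE$ classification is classical; see \cite{BB} for its form in terms of measures. We never have to determine a monodromy group, and this is why the number of variables and the singularities can be arbitrary.

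Section \ref{sec:prel} collects the definitions and the results that we quote. Section \ref{sec:alg} treats the Walsh spectrum and the nonlinearity of functions with an algebraic graph. Section \ref{sec:net} applies this to circuits and to polynomial maps. Section \ref{sec:concl} concludes, and a lemma on compact groups is proved in the Appendix.

\section{Preliminaries}\label{sec:prel}

We write $q=2^k$, $n=dk$ and $N=2^n=q^d$, and \emph{$n$ is always even}. Logarithms are to base 2. The constants $C,C_1,C_2$, and the constants implied by $O(\cdot)$, depend only on $d$ unless we say otherwise. Put $\chi(x)=(-1)^{\Tr(x)}$, where $\Tr$ is the absolute trace of $\Fq$.

Let $F:\Fq^d\to\Fq^d$ have graph $\mathcal G_F=\{(x,F(x))\}\subset\Fq^{2d}$. Its Walsh transform and its nonlinearity are
\[
\mathcal W_F(\xi)=\sum_{z\in\mathcal G_F}\chi(\xi\cdot z)\quad(\xi\in\Fq^{2d}),
\qquad
\NL(F)=2^{n-1}-\frac12\max_{\xi\ne0}|\mathcal W_F(\xi)|.
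\]
For $a,b\in\Fq^d$, let $\delta_F(a,b)$ be the number of solutions of $F(x+a)+F(x)=b$. The function $F$ is APN if $\delta_F(a,b)\le2$ whenever $a\neq0$. We measure the failure of this property by
\[
\Delta(F)=\frac1{N^2}\sum_{a\ne0}\sum_b\delta_F(a,b)\bigl(\delta_F(a,b)-2\bigr).
\]
Since $\delta_F(a,b)$ is even, $\Delta(F)\ge0$, with equality exactly for APN functions. Both $\NL$ and $\Delta$ are invariant under CCZ-equivalence, that is, under $\mathbb F_2$-affine bijections of $\Fq^{2d}$ carrying one graph to another. So all our bounds extend to CCZ-equivalent functions.

We normalize the Walsh transform by
\[
w(\xi)=N^{-1/2}\,\mathcal W_F(\xi)\quad(\xi\ne0),\qquad w(0)=0,
\]
and write $\Ex$ for the average over $\xi\in\Fq^{2d}$. Then \eqref{eq:conj} says that $\max|w|\ge2$.

\begin{lem}[\cite{CV}]\label{lem:cv}
We have $\Ex\,w^2=1-1/N$ and $\Ex\,w^4=2-2/N+\Delta(F)$. In particular $\Ex(w^4-w^2)\ge1/2$.
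\end{lem}

Indeed, $\sum_\xi\mathcal W_F(\xi)^2=N^3$ and $\sum_\xi\mathcal W_F(\xi)^4=N^2\sum_{a,b}\delta_F(a,b)^2$, and one removes the terms $\xi=0$ and $a=0$.

The degree of a closed subvariety of affine space is the sum of the degrees of its geometric components. It satisfies B\'ezout's inequality $\deg(V\cap V')\le\deg V\deg V'$, and it does not increase when we take the closure of the image under a linear map \cite{Hei}.

\begin{defi}\label{def:alg}
Let $D\ge2$ and $1/q\le\rho<1$. A function $F:\Fq^d\to\Fq^d$ is \emph{$(D,\rho)$-algebraic} if there is an absolutely irreducible closed subvariety $X\subset\Aff^{2d}$, defined over $\Fq$, of dimension $d$ and degree at most $D$, which contains all but at most $\rho N$ points of $\mathcal G_F$.
\end{defi}

Suppose that the $d$ coordinates of $F$ are polynomials of total degree at most $\delta$, where $\delta\ge2$. Then $F$ is $(\delta^d,1/q)$-algebraic, the variety $X=\{y=F(x)\}$ is smooth, and $X(\Fq)=\mathcal G_F$. For polynomial maps we always use this $X$.

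\begin{lem}[\cite{CM}]\label{lem:points}
Let $V\subset\Aff^r$ be a closed subvariety over $\overline{\mathbb F}_q$ of dimension $m$ and degree at most $E$.
\begin{enumerate}[(1)]
\item We have $|V\cap\Fq^r|\le Eq^m$.
\item If $V$ is absolutely irreducible and defined over $\Fq$, $m>0$ and $q>2(m+1)E^2$, then
$\bigl||V(\Fq)|-q^m\bigr|\le E^2q^{m-1/2}+5E^{13/3}q^{m-1}$.
\end{enumerate}
\end{lem}

Fix an odd prime $\ell$ and an isomorphism $\Ql\simeq\mathbb C$. We use the standard theory of perverse sheaves and weights \cite{BBD,Del}. The Frobenius trace function of a complex $A$ is denoted by $t_A$. Sawin attaches to each bounded constructible $\Ql$-complex $A$ on $\Aff^{2d}$ an integer $c(A)$, its \emph{complexity}. It is the largest sum of compactly supported Betti numbers of $A$ on a generic affine subspace of dimension $0,1,\dots,2d$.

\begin{lem}[{\cite[Theorems 1.1 and 1.2, Sections 6 and 7]{Saw}}]\label{lem:saw}
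For complexes on $\Aff^{2d}$ the following hold.
\begin{enumerate}[(1)]
\item If $Z$ is a closed subvariety of degree at most $E$, where $E\ge2$, then the constant sheaves on $Z$ and on its complement, extended by zero, have complexity at most $E^{O(1)}$.
\item We have $c(A\otimes B)=O(c(A)c(B))$. The Fourier transform of $A$, and every irreducible constituent of a perverse cohomology sheaf of $A$, have complexity $O(c(A))$.
\item The components of codimension one of the locus where $A$ is not lisse have total degree $O(c(A))$.
\item If $A$ is defined over $\Fq$, perverse, geometrically irreducible and pure of weight $0$, then $\sum_{z\in\Fq^{2d}}|t_A(z)|^2=1+O(c(A)^2q^{-1/2})$.
\end{enumerate}
\end{lem}

Part (1) is Katz's bound for Betti numbers \cite{KatzB}, because $Z$ can be cut out by $2d+1$ equations of degree at most $E$ \cite{Hei}.

Finally, a root lattice is a positive definite integral lattice generated by vectors of norm 2, which are called roots. We need the following consequence of Witt's classification.

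\begin{lem}[{\cite[Chapter 4]{CS}}]\label{lem:witt}
An indecomposable root lattice of rank $r\ge9$ is isomorphic to $A_r$ or $D_r$. In particular, it embeds in a Euclidean space with an orthonormal basis $(\varepsilon_a)$ so that every root has the form $\pm\varepsilon_a\pm\varepsilon_b$ with $a\ne b$.
\end{lem}

\section{S-boxes with an Algebraic Graph}\label{sec:alg}

A function with $\max|w|>2$ satisfies \eqref{eq:conj}, so we study $(D,\rho)$-algebraic functions with $|w|\le2$. In Section \ref{sbs:mom} we show that the moments of $w$ are close to integers. In Section \ref{sbs:spec} we deduce that there are only three possibilities for the Walsh spectrum. The bound on the nonlinearity follows in Section \ref{sbs:nl}.

\subsection{Moments of the Walsh transform}\label{sbs:mom}

\begin{lem}\label{lem:model}
There is a constant $C_1\ge1$ with the following property. Let $F$ be $(D,\rho)$-algebraic with $|w|\le2$. Then there are an integer $0\le R\le D^{C_1}$, a closed subgroup $G$ of the unitary group $\mathrm U(R)$, an element $\gamma\in\mathrm U(R)$, a set $\Omega\subset\Fq^{2d}$, and a function $t:\Fq^{2d}\to\mathbb Q$ vanishing outside $\Omega$, such that the following hold.
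\begin{enumerate}[(1)]
\item The identity component of $G$ is semisimple or trivial, and $G$ acts irreducibly if $R>0$. The trace is real on $\gamma G$, and $t(\xi)\in\tr(\gamma G)$ for all $\xi\in\Omega$.
\item We have $|\Omega|\ge(1-D^{C_1}/q)N^2$ and $\Ex|w-t|\le D^{C_1}\rho^{1/4}$. If $X$ is smooth and $X(\Fq)=\mathcal G_F$, then $w=t$ on $\Omega$.
\item For every $j\ge1$, the moment $m_j=\int_G\tr(\gamma g)^j\,dg$, taken for the Haar probability measure, is a rational integer, and
\[
|\Ex\,w^j-m_j|\le D^{C_1j}\rho^{1/4}.
\]
\end{enumerate}
\end{lem}

\begin{prf}
(I) \emph{Replacing the graph by a trace function.} Let $M$ be the intersection complex of $X$, viewed on $\Aff^{2d}$. It is perverse, geometrically irreducible and pure of weight $d$, and it equals $\Ql[d]$ on the smooth locus $X^{\rm sm}$. By a theorem of Gabber \cite{Fuj}, its Frobenius traces over all finite extensions of $\Fq$ are rational. It is a constituent of the $d$-th perverse cohomology sheaf of the constant sheaf on $X$. Hence $c(M)\le D^{O(1)}$ by Lemma \ref{lem:saw}(1),(2).

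Put $u=(-1)^dt_M$ on $\Fq^{2d}$. Then $u=1$ on $X^{\rm sm}(\Fq)$, and Lemma \ref{lem:saw}(4) gives
\[
\sum_zu(z)^2\le N\bigl(1+D^{O(1)}q^{-1/2}\bigr).
\]
Over $\overline{\mathbb F}_q$, a generic linear projection maps $X$ finitely and birationally onto an irreducible hypersurface $P=0$ in $\Aff^{d+1}$, with $\deg P\le D$. It is an isomorphism above the smooth points of this hypersurface. So the singular locus of $X$ is contained in the proper subvariety of $X$ cut out by a nonzero partial derivative of $P$. By Lemma \ref{lem:points}(1) it has at most $D^2q^{d-1}$ rational points.

The set $S=\mathcal G_F\cap X^{\rm sm}(\Fq)$ therefore has at least $N(1-\rho-D^2/q)$ elements. Both $u$ and the indicator function $\mathbf 1_{\mathcal G_F}$ equal 1 on $S$. Since $1/q\le\rho$, we obtain
\begin{equation}\label{eq:close}
\sum_z\bigl(u(z)-\mathbf 1_{\mathcal G_F}(z)\bigr)^2
\le2\Bigl(\sum_zu(z)^2-|S|\Bigr)+2(N-|S|)\le D^{O(1)}\rho^{1/2}N.
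\end{equation}

\noindent(II) \emph{The Fourier transform.} The $\ell$-adic Fourier transform $\widehat M$ of $M$ is perverse, geometrically irreducible and pure of weight $3d$ \cite{KL,Lau}. By Lemma \ref{lem:saw}(2), $c(\widehat M)\le D^{O(1)}$. Let $U$ be the largest open subset of $\Aff^{2d}$ on which $\widehat M$ is lisse, and let $Z$ be its complement. We claim that $\deg Z\le D^{O(1)}$.

If $\widehat M$ has full support, it is the intermediate extension of its restriction to $U$. By purity of the branch locus, $Z$ is then empty or a hypersurface, and Lemma \ref{lem:saw}(3) applies. Otherwise $Z$ is the support of $\widehat M$, which is irreducible. A generic affine subspace of complementary dimension meets $Z$ in $\deg Z$ points with nonzero stalks, so $\deg Z\le c(\widehat M)$. This proves the claim.

On $U$ we have $\widehat M=\mathcal F_0[2d]$, where $\mathcal F_0$ is lisse and pure of weight $d$, of rank $R\le c(\widehat M)$. Let $\mathcal F$ be the constant twist of $\mathcal F_0$ which multiplies the Frobenius over $\Fq$ by $(-1)^dN^{-1/2}$. This factor is rational because $n$ is even. Hence $\mathcal F$ is pure of weight 0, for every isomorphism $\Ql\simeq\mathbb C$, and all its Frobenius traces are rational. It is geometrically irreducible or zero.

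Put $\Omega=U(\Fq)\setminus\{0\}$. Let $t$ vanish outside $\Omega$, and put
\[
t(\xi)=t_{\mathcal F}(\xi)=N^{-1/2}\sum_zu(z)\chi(\xi\cdot z)\qquad(\xi\in\Omega).
\]
The bound for $|\Omega|$ follows from Lemma \ref{lem:points}(1). By \eqref{eq:close} and Parseval's identity, $\Ex\bigl(\mathbf 1_\Omega(w-t)^2\bigr)\le D^{O(1)}\rho^{1/2}$. Outside $\Omega$ we have $|w-t|\le2$. The Cauchy--Schwarz inequality now gives $\Ex|w-t|\le D^{O(1)}\rho^{1/4}$. If $X$ is smooth and $X(\Fq)=\mathcal G_F$, then $u=\mathbf 1_{\mathcal G_F}$. This proves (2). If $R=0$, then $t=0$, and (1) and (3) hold for the trivial group. From now on $R>0$.

\medskip\noindent(III) \emph{Monodromy.} Let $G_{\rm geom}\subset G_{\rm arith}\subset\mathrm{GL}_R$ be the geometric and arithmetic monodromy groups of $\mathcal F$. The first acts irreducibly, and its identity component is semisimple or trivial \cite[1.3.9]{Del}.

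The traces of the dual of $\mathcal F$ are the complex conjugates of those of $\mathcal F$, so the two sheaves have the same traces. By Chebotarev's theorem $\mathcal F$ is self-dual. Hence $G_{\rm arith}$ preserves a nondegenerate bilinear form, and by Schur's lemma its centre is contained in $\{\pm1\}$. The centre and $G_{\rm geom}$ generate a subgroup of finite index in $G_{\rm arith}$ \cite[1.3.10--1.3.12]{Del}. So $G_{\rm arith}/G_{\rm geom}$ is a finite cyclic group, say of order $h$.

Choose a maximal compact subgroup of $G_{\rm arith}(\mathbb C)$, and a basis in which it is unitary. Let $G$ be its intersection with $G_{\rm geom}(\mathbb C)$, and let $\gamma G$ be the coset corresponding to the Frobenius of $\Fq$. By purity, the semisimple part of the Frobenius at any $\xi\in U(\Fq)$ is conjugate to an element of $\gamma G$; see \cite[Chapter 9]{KS}. The character of a self-dual representation of a compact group is real. This proves (1).

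\medskip\noindent(IV) \emph{The moments.} The number $m_j$ is the trace of Frobenius on the $G_{\rm geom}$-coinvariants of $\mathcal F^{\otimes j}$. The $h$-th power of Frobenius acts trivially on this space, so $m_j$ is a sum of roots of unity. Let $B_j$ be the sum of the compactly supported Betti numbers of $\mathcal F^{\otimes j}$ on $U$. For $r\equiv1\pmod h$, the trace formula and Deligne's theorem \cite[3.3.1]{Del} give
\begin{equation}\label{eq:trace}
\Bigl|q^{-2dr}\sum_{\xi\in U(\mathbb F_{q^r})}t_{\mathcal F}(\xi;\mathbb F_{q^r})^j-m_j\Bigr|\le B_jq^{-r/2}.
\end{equation}
The sum is rational, and \eqref{eq:trace} holds for every isomorphism $\Ql\simeq\mathbb C$. Letting $r\to\infty$, we see that the algebraic integer $m_j\in\Ql$ has the same image under all these isomorphisms. Hence $m_j\in\mathbb Z$.

Up to a shift and a twist, the extension by zero of $\mathcal F^{\otimes j}$ is the tensor product of $\widehat M^{\otimes j}$ with the extension by zero of the constant sheaf on $U$. So $B_j\le D^{O(j)}$ by Lemma \ref{lem:saw}(1),(2). Taking $r=1$ in \eqref{eq:trace}, and removing the term $\xi=0$ if it is present, we get $|\Ex\,t^j-m_j|\le D^{O(j)}q^{-1/2}$. Finally $|t|\le R$ and $|w|\le2$, so
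\[
|\Ex\,w^j-\Ex\,t^j|\le j(R+2)^{j-1}\,\Ex|w-t|\le D^{O(j)}\rho^{1/4}.
\]
This proves (3).\QED
\end{prf}

We keep the notation of Lemma \ref{lem:model}, and let $\mu$ be the distribution of $\tr(\gamma g)$ for Haar random $g\in G$. Its support is $\tr(\gamma G)$, and $\int P\,d\mu\in\mathbb Z$ for every $P\in\mathbb Z[x]$. We do not know that $\mu$ is supported on $[-2,2]$, and we shall not use this.

\subsection{Walsh spectrum}\label{sbs:spec}

Two more lemmas are needed. The first deals with discrete spectra.

\begin{lem}\label{lem:finite}
If $\tr(\gamma G)$ is a finite set, then $t$ takes only integer values.
\end{lem}

\begin{prf}
Let $\alpha\in\tr(\gamma G)$. It is an atom of $\mu$. Choose a real polynomial $P$ which equals $1/\mu(\{\alpha\})$ at $\alpha$ and vanishes at the other atoms. Then $\alpha^j=\int x^jP(x)\,d\mu$ for all $j\ge0$. Since the moments of $\mu$ are integers, all powers of $\alpha$ lie in the $\mathbb Z$-module generated by the coefficients of $P$. So $\alpha$ is an algebraic integer. The values of $t$ are therefore rational algebraic integers.\QED
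\end{prf}

\begin{lem}\label{lem:roots}
Let $J\ge5$, and let $e_0=2,\ e_1=-1,\ e_2,\dots,e_{2J-1}$ be integers such that the matrix $(e_{|i-j|})_{0\le i,j<2J}$ is positive definite. Then either $e_j=0$ for $2\le j<J$, or $e_j=(-1)^j$ for $1\le j<J$.
\end{lem}

\begin{prf}
The matrix is the Gram matrix of a basis $v_0,\dots,v_{2J-1}$ of a root lattice. Consecutive roots $v_i,v_{i+1}$ are not orthogonal, so the lattice is indecomposable. By Lemma \ref{lem:witt} we may write each $v_i$ as $\pm\varepsilon_a\pm\varepsilon_b$. Regard it as an edge joining $a$ and $b$.

The resulting multigraph is connected. Its $2J$ edges are linearly independent vectors, so it has at least $2J$ vertices. It therefore has at most one cycle, a double edge being counted as a cycle. Hence one of the sets $\{v_0,\dots,v_{J-1}\}$ and $\{v_J,\dots,v_{2J-1}\}$ is a tree. They have the same Gram matrix, so we may assume that the first is. Two distinct edges of a tree have inner product $\pm1$ if they meet, and 0 otherwise. For $0\le i\le J-2$, let $a_i$ be the common vertex of $v_i$ and $v_{i+1}$.

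If $e_2=0$, then $a_i\ne a_{i+1}$ for all $i$. The edges then form a walk without backtracking in a tree, which is a path. So $e_j=0$ for $2\le j<J$.

If $e_2\ne0$, then any three consecutive edges meet pairwise. A tree has no triangle, so $a_i=a_{i+1}$ for all $i$, and all the edges pass through $a_0$. Since $e_1=-1$, the coefficient of $\varepsilon_{a_0}$ in $v_i$ alternates in sign. So $e_j=(-1)^j$ for $1\le j<J$.\QED
\end{prf}

\begin{thm}\label{thm:spec}
Put $C_2=32C_1+160$. Let $F$ be $(D,\rho)$-algebraic with $|w|\le2$, and let $J\ge5$ be an integer with $\rho\le D^{-C_2J}$. Then
\begin{equation}\label{eq:eta}
\Ex|w-t|\le\eta,\qquad|\Ex\,w^j-m_j|\le\eta\quad(1\le j\le8J),\qquad\text{where }\eta=2^{-40J},
\end{equation}
and at least one of the following holds:
\begin{enumerate}[(i)]
\item $t$ takes only integer values;
\item $m_{2j}=\frac1{j+1}\binom{2j}{j}$ for $1\le j<J$;
\item $m_{2j}=\frac12\binom{2j}{j}$ for $1\le j<J$.
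\end{enumerate}
\end{thm}

\begin{prf}
Lemma \ref{lem:model} gives \eqref{eq:eta}, because $D^{8C_1J}\rho^{1/4}\le D^{-40J}$. Write $\|P\|$ for the sum of the absolute values of the coefficients of a polynomial $P$. Then
\begin{equation}\label{eq:poly}
\Bigl|\Ex\,P(w)-\int P\,d\mu\Bigr|\le\|P\|\,\eta\qquad\text{if }\deg P\le8J.
\end{equation}

Define $T_j\in\mathbb Z[x]$ by $T_j(2\cos\theta)=2\cos2j\theta$. Thus $T_0=2$, $T_1=x^2-2$ and $T_{j+1}=T_1T_j-T_{j-1}$. It follows that $\|T_j\|\le2\cdot4^j\le2^{4J}$ for $j<2J$. Put $e_j=\int T_j\,d\mu\in\mathbb Z$. Since $|T_j(w)|\le2$, \eqref{eq:poly} gives $|e_j|\le2$ for $j<2J$. Clearly $e_0=2$. By Lemma \ref{lem:cv}, the integer $m_2$ is within $\eta+1/N<1$ of 1. So $m_2=1$ and $e_1=-1$. Let $A_r=(e_{|i-j|})_{0\le i,j<r}$.

\medskip\noindent(I) Suppose that $A_{2J}$ is positive definite. We integrate the identity
\begin{equation}\label{eq:binom}
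x^{2j}=\binom{2j}{j}+\sum_{i=1}^j\binom{2j}{j-i}T_i(x)
\end{equation}
against $\mu$ and apply Lemma \ref{lem:roots}. In its first case $m_{2j}=\binom{2j}j-\binom{2j}{j-1}$, which is (ii). In its second case $e_i=(-1)^i=T_i(0)/2$ for $1\le i<J$, and comparison with \eqref{eq:binom} at $x=0$ gives (iii).

\medskip\noindent(II) Suppose that $A_{2J}$ is not positive definite. Let $r$ be the largest integer such that $A_r$ is positive definite, so $1\le r<2J$. Write
\[
A_{r+1}=\begin{pmatrix}A_r&b\\b^{T}&2\end{pmatrix},\qquad
p=(p_0,\dots,p_r)^T=\begin{pmatrix}-\mathrm{adj}(A_r)\,b\\ \det A_r\end{pmatrix}.
\]
Then $p$ is a nonzero integer vector, and
\[
p^TA_{r+1}p=\det A_r\cdot\det A_{r+1}\le0.
\]
By Hadamard's inequality, $\det A_r\le2^r$ and the diagonal entries of $\mathrm{adj}(A_r)$ are at most $2^{r-1}$. This matrix is positive definite, so the same bound holds for the absolute values of all its entries. Hence $|p_i|\le r2^r$ and $\sum_i|p_i|\le8^r\le2^{6J}$.

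Consider the polynomial $Q=\sum_{i,j}p_ip_jT_{|i-j|}\in\mathbb Z[x]$. It has degree less than $4J$, and $\|Q\|\le2^{16J}$. Moreover
\[
Q(2\cos\theta)=2\Bigl|\sum_jp_j\exp(2j\theta\sqrt{-1})\Bigr|^2.
\]
So $Q\ne0$, and $0\le Q\le2^{16J}$ on $[-2,2]$. Since $\int Q\,d\mu=p^TA_{r+1}p\le0$, \eqref{eq:poly} gives $\Ex\,Q(w)\le2^{16J}\eta$. It follows that $\Ex\,Q(w)^2\le2^{32J}\eta$. Applying \eqref{eq:poly} to $Q^2$, we obtain
\[
0\le\int Q^2\,d\mu\le2^{32J+1}\eta<1.
\]
The integral is an integer, so it is zero. Thus $\tr(\gamma G)$ is contained in the finite set of roots of $Q$, and (i) follows from Lemma \ref{lem:finite}.\QED
\end{prf}

\begin{rmk}
The Gold functions and the butterflies with Gold exponents have $w\in\{0,\pm1,\pm2\}$, as in (i). The numbers in (ii) are the even moments of the semicircle law, which is the distribution of the Kloosterman sums attached to the inverse function. The numbers in (iii) are the even moments of the trace on the orthogonal group $\mathrm O(2)$. We shall see in Section \ref{sbs:poly} that (iii) can be discarded when $J$ is large in terms of $D$ and $d$.
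\end{rmk}

\subsection{Nonlinearity}\label{sbs:nl}

\begin{thm}\label{thm:main}
For every $d$ there is a constant $C$ with the following property. If $n=dk$ is even and $F:\GF{k}^d\to\GF{k}^d$ is $(D,\rho)$-algebraic, then
\[
\NL(F)\le2^{n-1}-\Bigl(1-C\,\frac{\log D}{\log(1/\rho)}\Bigr)2^{n/2}.
\]
\end{thm}

\begin{prf}
Take $C=5C_2$. Put $L=\max|w|$, so that $\NL(F)=2^{n-1}-(L/2)2^{n/2}$, and put
\[
J=\Bigl\lfloor\frac{\log(1/\rho)}{C_2\log D}\Bigr\rfloor.
\]
If $L\ge2$ or $J<5$, there is nothing to prove. Otherwise Theorem \ref{thm:spec} applies. Since $1/J\le2C_2\log D/\log(1/\rho)$, it is enough to show that $2-L\le4/J$.

\medskip\noindent(I) Suppose that $t$ takes only integer values. The polynomial $\phi(x)=x^4-x^2$ vanishes at $0$ and $\pm1$. On $[-2,2]$ it satisfies $\phi\le12$ and $|\phi'|\le28$. At a point where $|t|\le1$ we therefore have $\phi(w)\le28|w-t|$. At a point where $|t|\ge2$ we have $|w-t|\ge2-L$. In both cases
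\[
(2-L)\,\phi(w)\le56\,|w-t|.
\]
We average over $\xi$ and use Lemma \ref{lem:cv} and \eqref{eq:eta}. This gives $2-L\le112\eta\le4/J$.

\medskip\noindent(II) Suppose that (ii) or (iii) holds, and put $j=J-2$. In both cases $m_{2j}\ge1$ and
\[
\frac{m_{2j+2}}{m_{2j}}\ge\frac{2(2j+1)}{j+2}=4-\frac6J.
\]
From $\Ex\,w^{2j+2}\le L^2\,\Ex\,w^{2j}$ and \eqref{eq:eta} we get $m_{2j+2}\le L^2m_{2j}+5\eta$. Hence $L^2\ge4-7/J$, and $2-L\le(4-L^2)/2\le4/J$.\QED
\end{prf}

\section{S-boxes Built from Operations in a Subfield}\label{sec:net}

In Section \ref{sbs:circ} we show that every small circuit over $\Fq$ satisfies the hypothesis of Theorem \ref{thm:main}. In Section \ref{sbs:poly} we turn to the exact bound \eqref{eq:conj} for polynomial maps.

\subsection{Butterfly structures and other circuits}\label{sbs:circ}

\begin{defi}
Let $s\ge1$ and $\delta\ge3$. A \emph{circuit of size $s$ and degree $\delta$} over $\Fq$ starts from inputs $z_1,\dots,z_d$. It computes $z_{d+1},\dots,z_{d+s}$ in turn, each by one of the following rules:
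\begin{enumerate}[(a)]
\item $z_i=P(z_1,\dots,z_{i-1})$, where $P$ is a polynomial over $\Fq$ of total degree at most $\delta$;
\item $z_i=z_j^{-1}$ for some $j<i$, where $0^{-1}=0$;
\item $z_i$ is the solution of $P(z_i)=z_j$ for some $j<i$, where $P$ is a permutation polynomial of $\Fq$ of degree at most $\delta$.
\end{enumerate}
Its output is a fixed list of $d$ of the $z_i$.
\end{defi}

For instance, the open butterfly $\Hb_e^\alpha$ of \cite{PUB,FuFeng} maps $(x,y)$ to $(z_6,z_5)$, where
\[
z_3=x+y^e,\qquad z_4=z_3^{1/e},\qquad z_5=z_4+\alpha y,\qquad z_6=(y+\alpha z_5)^e+z_5^e.
\]
For $e\ge3$ this is a circuit of size 4 and degree $e$. Likewise, consider a Feistel, MISTY, Lai--Massey or substitution-permutation network with $r$ rounds and $\Fq$-affine mixing layers, whose inner functions are of types (a)--(c). It is a circuit of size $O(r)$.

The equations of a circuit may define a reducible variety. The next lemma shows that only one component matters.

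\begin{lem}\label{lem:circ}
Let $F$ be computed by a circuit of size $s$ and degree $\delta$, and put $E=\delta^s$. If $q\ge40(d+1)E^5$, then $F$ is $(E,q^{-1/2})$-algebraic.
\end{lem}

\begin{prf}
A rule of type (a) or (c) defines a hypersurface of degree at most $\delta$ in $\Aff^{d+s}$. To a rule of type (b) we attach the variety $\{z_iz_j=1\}\cup\{z_i=z_j=0\}$, which has degree 3. Let $Y$ be the intersection of these $s$ varieties. By B\'ezout's inequality, $\deg Y\le E$. The projection of $Y$ to the inputs has finite fibres and is bijective on $\Fq$-points. So $\dim Y\le d$ and $|Y(\Fq)|=q^d$.

Call a geometric component of $Y$ \emph{good} if it has dimension $d$ and is defined over $\Fq$. The rational points of a component not defined over $\Fq$ also lie on a different conjugate component. By Lemma \ref{lem:points}(1), a component of degree $e$ which is not good therefore has at most $e^2q^{d-1}$ rational points. Together these components have at most $E^2q^{d-1}\le q^{d-1/2}$ rational points. In particular there is a good component.

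Two distinct good components would have at most $E^2q^{d-1}$ rational points in common. Lemma \ref{lem:points}(2) would then give
\[
q^d\ge2\bigl(q^d-E^2q^{d-1/2}-5E^{13/3}q^{d-1}\bigr)-E^2q^{d-1},
\]
which is false for $q\ge80E^5$. So there is exactly one good component. Let $X$ be the closure of its image under the linear map to inputs and outputs. Then $X$ is absolutely irreducible and defined over $\Fq$, and it has dimension $d$ and degree at most $E$. It contains all but at most $q^{d-1/2}$ points of $\mathcal G_F$.\QED
\end{prf}

\begin{thm}\label{thm:circ}
For every $d$ there is a constant $C$ with the following property. If $n=dk$ is even and $F:\GF{k}^d\to\GF{k}^d$ is computed by a circuit of size $s$ and degree $\delta$, then
\[
\NL(F)\le2^{n-1}-\Bigl(1-C\,\frac{s\log\delta}{k}\Bigr)2^{n/2}.
\]
\end{thm}

\begin{prf}
If $q\ge40(d+1)\delta^{5s}$, we combine Lemma \ref{lem:circ} and Theorem \ref{thm:main}. Otherwise $k=O(s\log\delta)$, and for $C$ large enough the right side is at least $2^{n-1}$.\QED
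\end{prf}

\begin{rmk}
Theorem \ref{thm:circ} can be read as a lower bound on cost. To make the largest Walsh coefficient smaller than that of the butterflies by a fixed factor, one needs a number of field operations which grows at least linearly with $k$. For comparison, $2k$ multiplications compute every power function on $\GF{k}$.
\end{rmk}

\subsection{Polynomial maps}\label{sbs:poly}

For a polynomial map the function $t$ is the normalized Walsh transform itself on $\Omega$, so case (i) of Theorem \ref{thm:spec} loses nothing. The following lemma, which is proved in the Appendix, disposes of case (iii).

\begin{lem}\label{lem:o2}
For every $R\ge1$ there is an integer $J_0$ with the following property. Let $G\subset\mathrm U(R)$ be an infinite closed subgroup which acts irreducibly and has semisimple identity component. Let $\gamma\in\mathrm U(R)$ be such that the trace is real on $\gamma G$. Then
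$\int_G\tr(\gamma g)^{2j}\,dg\ne\frac12\binom{2j}j$ for some $j$ with $1\le j<J_0$.
\end{lem}

\begin{thm}\label{thm:poly}
For all $d\ge1$ and $\delta\ge2$ there are positive constants $k_0$, $c$ and $B$, depending only on $d$ and $\delta$, with the following property. Let $k\ge k_0$, let $n=dk$ be even, and let $F:\GF{k}^d\to\GF{k}^d$ be given by polynomials of total degree at most $\delta$. Then either
\[
\NL(F)\le2^{n-1}-2^{n/2},
\]
or both of the following hold:
\[
\Delta(F)\le B\,2^{-k/4},\qquad
\Bigl|\Ex\,w^{2j}-\frac1{j+1}\binom{2j}j\Bigr|\le B^j2^{-k/4}\quad(1\le j\le ck).
\]
\end{thm}

\begin{prf}
Suppose that \eqref{eq:conj} fails, so that $|w|<2$ everywhere. We use Lemma \ref{lem:model} with $D=\delta^d$ and $\rho=1/q$. Then $w=t$ on $\Omega$.

If $t$ took only integer values, then $w\in\{0,\pm1\}$ on $\Omega$. This would give $\Ex(w^4-w^2)\le12D^{C_1}/q$, which contradicts Lemma \ref{lem:cv} for large $k$. So $t$ takes a value which is not an integer. In particular $R>0$, and $G$ is infinite by Lemma \ref{lem:finite}.

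Now apply Theorem \ref{thm:spec} with $J=\lfloor k/(C_2\log D)\rfloor$. We have just excluded (i). Since $R\le D^{C_1}$, Lemma \ref{lem:o2} excludes (iii) for large $k$. Hence (ii) holds, and the estimate for the moments follows from Lemma \ref{lem:model}(3). In particular $m_4=2$, and Lemma \ref{lem:cv} gives
\[
\Delta(F)=\Ex\,w^4-2+\frac2N\le D^{4C_1}q^{-1/4}+\frac2N.
\]
The theorem follows.\QED
\end{prf}

The next statement gathers the consequences for the design of S-boxes.

\begin{thm}
Fix $d$, and let $k\to\infty$ with $n=dk$ even.
\begin{enumerate}[(1)]
\item Let $s\ge d$ and $\delta\ge3$ satisfy $s\log\delta=o(k)$. The largest nonlinearity of a function computed by a circuit of size $s$ and degree $\delta$ is $2^{n-1}-(1+o(1))2^{n/2}$.
\item For $d=2$, $k$ odd and $s\ge4$, this asymptotic value is attained by the permutations $\Hb_3^\alpha$ with $\alpha\ne0$.
\item For fixed $s$ and $\delta$, the upper bound in (1) remains true if the function is changed arbitrarily at $o(2^n)$ inputs.
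\item Fix $\delta$ and $\epsilon>0$. For large $k$, \eqref{eq:conj} holds for every polynomial map of degree at most $\delta$ such that $\delta_F(a,b)>2$ for at least $\epsilon2^{2n}$ pairs $(a,b)$ with $a\neq0$.
\end{enumerate}
\end{thm}

\begin{prf}
The upper bound in (1) is Theorem \ref{thm:circ}. The Gold function $x^3$ on $\GF{n}$ has nonlinearity $2^{n-1}-2^{n/2}$, and in a basis over $\Fq$ it is given by $d$ cubic forms. This gives the lower bound. Part (2) follows from the nonlinearity of the butterflies \cite{FuFeng,CDP}. In (3) the modified function is $(\delta^s,o(1))$-algebraic by Lemma \ref{lem:circ}, so Theorem \ref{thm:main} applies. In (4) we have $\Delta(F)\ge8\epsilon$, so the second alternative of Theorem \ref{thm:poly} is impossible for large $k$.\QED
\end{prf}

\section{Conclusion}\label{sec:concl}

For S-boxes in even dimension whose graph lies essentially on one irreducible variety of small degree, the second term of the conjectured bound $2^{n-1}-2^{n/2}$ is asymptotically correct. The butterflies are therefore asymptotically optimal among all small circuits over a subfield. The method needs a large field and a single variety. It does not cover functions given by different formulas on several sets of positive density, or circuits containing arbitrary $\mathbb F_2$-linear maps. It also leaves open the question, repeated in \cite{FuFeng}, whether some exponent gives an APN butterfly on more than six bits.

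\medskip\noindent\textbf{Open Problems}: Does the second alternative of Theorem \ref{thm:poly} ever give a counterexample to \eqref{eq:conj}? Does Theorem \ref{thm:circ} remain true if a circuit may also use the absolute trace a bounded number of times?

\section*{Appendix}

\noindent\textbf{The proof of Lemma \ref{lem:o2}:}

Suppose that the lemma fails for some $R$. Then there are pairs $(G_i,\gamma_i)$ satisfying its hypotheses whose $2j$-th moments equal $\frac12\binom{2j}j$ for $1\le j<i$. There are only finitely many compact semisimple Lie algebras of dimension at most $R^2$, and each has finitely many representations of dimension $R$. After passing to a subsequence and conjugating, we may therefore assume that all $G_i$ have the same identity component $H\ne\{1\}$. We may also assume that the translated Haar measures on $\gamma_iG_i$ converge weakly to a probability measure $\nu$ on $\mathrm U(R)$.

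The measure $\nu$ is invariant under right multiplication by $H$, and the trace is real on its support. Moreover $\int\tr^{2j}\,d\nu=\frac12\binom{2j}j$ for all $j\ge1$. A compactly supported measure on the line is determined by its moments. So under $\nu$, the function $\tr^2$ is zero with probability $1/2$, and otherwise it is distributed as $4\cos^2\theta$ with $\theta$ uniform. Thus
\begin{equation}\label{eq:limit}
|\tr|\le2\ \text{ on }\mathrm{supp}\,\nu,\qquad\nu(\tr\ne0)=\frac12,\qquad\int\tr^2\,d\nu=1.
\end{equation}

For $g\in\mathrm{supp}\,\nu$, define $f_g:H\to[-2,2]$ by $f_g(h)=\tr(gh)$. This function is real analytic and $H$ is connected. So $f_g$ is either identically zero or nonzero almost everywhere. By \eqref{eq:limit} and the invariance of $\nu$, the set of $g$ with $f_g\not\equiv0$ has measure $1/2$, and the average of $\int_Hf_g^2$ over this set is 2. We can therefore choose $f=f_g$ with
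\begin{equation}\label{eq:two}
|f|\le2,\qquad\int_Hf^2\ge2.
\end{equation}

Give $H$ the bi-invariant metric defined by minus the Killing form. Its Ricci tensor is one quarter of the metric. Let $(X_a)$ be an orthonormal basis of the Lie algebra of $H$. The Casimir matrix $\sum_aX_a^2$ commutes with the irreducible group $G_i$, and the $X_a$ are nonzero and skew-Hermitian. So this matrix is a scalar $-\lambda$ with $\lambda>0$. Writing $\nabla^2$ for the Laplacian, we get $\nabla^2f=-\lambda f$.

We now use the gradient estimate of Li and Yau \cite{LY}. Put $P=|\nabla f|^2+\lambda f^2$. Bochner's formula gives
\[
\tfrac12\nabla^2P=|\mathrm{Hess}f|^2-\lambda^2f^2+\tfrac14|\nabla f|^2.
\]
At a point where $P$ is maximal, $\nabla P=0$, that is, $(\mathrm{Hess}f)\nabla f=-\lambda f\,\nabla f$. If $\nabla f\ne0$ there, then $-\lambda f$ is an eigenvalue of $\mathrm{Hess}f$. This gives $\nabla^2P>0$, which is impossible at a maximum. So $\nabla f=0$ wherever $P$ is maximal, and hence $P\le4\lambda$ on $H$.

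On the other hand, integration by parts and \eqref{eq:two} give $\int_HP=2\lambda\int_Hf^2\ge4\lambda$. So $P$ is constant, and every point is a maximum. Then $\nabla f=0$ everywhere, and $\nabla^2f=-\lambda f$ forces $f=0$. This contradicts \eqref{eq:two}.\QED

\end{document}
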